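\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{announcethm}{Theorem}
\newtheorem*{announceprop}{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{notn}[thm]{Notation}

\DeclareMathOperator{\Chow}{CH}
\DeclareMathOperator{\Cyc}{Z}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\divis}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Kzero}{K_0}
\DeclareMathOperator{\length}{length}
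\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DX}{\mathrm{D}(X)}
\newcommand{\DbX}{\mathrm{D}^{\mathrm{b}}(\mathrm{Coh}(X))}
\newcommand{\KInj}{\mathrm{K}(\mathrm{Inj}(X))}

\begin{document}
\title{Short proofs of localization and agreement for relative tensor triangular Chow groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Klein's two theorems on relative tensor triangular Chow groups. The localization sequences attached to an open subset of the Balmer spectrum follow from the splitting of one distinguished triangle. The recovery of the Chow groups of a singular variety from its homotopy category of injectives follows from the Schreier refinement theorem, without higher $\mathrm{K}$-theory. We also show that the localization sequence of Chow groups is exact in the middle, which answers a question of Klein.
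\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\cT$ be a compactly-rigidly generated tensor triangulated category whose spectrum $\Spc(\cT^c)$ is noetherian and carries a dimension function. Suppose that $\cT$ acts on a compactly generated triangulated category $\cK$. Building on Balmer's definition \cite{Bal13} and on Stevenson's supports \cite{Ste13}, Klein \cite{Kle15} attached to this action cycle groups and Chow groups
\[\Cyc^{\Delta}_p(\cT,\cK) \quad\text{and}\quad \Chow^{\Delta}_p(\cT,\cK), \qquad p \in \mathbb{Z}\]
(see Definition \ref{dfnchow}). His paper has two main theorems. We prove both of them here by more elementary arguments, and we use none of its lemmas.

The first theorem, \cite[Theorem 4.8]{Kle15}, identifies the groups for the action of the derived category $\DX$ on $\KInj$, the homotopy category of injective quasi-coherent sheaves.

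\begin{announcethm}[\ref{thmagreement}, special case]
Let $X$ be separated and of finite type over a field, and take $-\codim$ as the dimension function. For every $p \leq 0$,
\[\Cyc^{\Delta}_p(\DX,\KInj) \cong \Cyc^{-p}(X) \quad\text{and}\quad \Chow^{\Delta}_p(\DX,\KInj) \cong \Chow^{-p}(X)~.\]
\end{announcethm}

The original proof compares supports on affine patches by means of local cohomology, and then appeals to \cite{Kle16}. That article depends on a theorem of Keller on derived categories of Serre subcategories, on Quillen's localization and d\'evissage theorems, and on his computation of a boundary map on $\mathrm{K}_1$ \cite[\S 7]{Qui73}. The later account in \cite{BK17} also goes through Quillen's spectral sequence. We compare supports with one \v{C}ech complex, and afterwards we only need $\Kzero$. The argument applies to any noetherian separated scheme and any dimension function.

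The step that concerns coherent sheaves alone, Proposition \ref{proprat}, is a known statement, due for varieties to Quillen. Our proof of it adapts the classical method of prime filtrations (see \cite{Eag68}). Its closest precedent is Chan's theorem \cite{Cha99} that the two top-dimensional parts of a prime filtration of a module are well defined up to rational equivalence. An elementary comparison of Chow groups with Grothendieck groups can also be found in the chapter on Chow homology of \cite{Stacks}.

The second theorem, \cite[Theorem 5.9]{Kle15}, concerns an open subset $U \subset \Spc(\cT^c)$ with complement $Z$. Write $\cK_Z$ for the subcategory of objects supported in $Z$, and put $\cK_U = \cK/\cK_Z$ and $\cT_U = \cT/\cT_Z$.

\begin{announcethm}[\ref{thmloc}]
Assume the local-to-global principle. For each $p \in \mathbb{Z}$, the functors $\cK_Z \to \cK \to \cK_U$ give a split exact sequence
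\[0 \to \Cyc^{\Delta}_p(\cT,\cK_Z) \xrightarrow{i_p} \Cyc^{\Delta}_p(\cT,\cK) \xrightarrow{l_p} \Cyc^{\Delta}_p(\cT_U,\cK_U) \to 0~.\]
Its maps descend to homomorphisms
\[\Chow^{\Delta}_p(\cT,\cK_Z) \xrightarrow{\iota_p} \Chow^{\Delta}_p(\cT,\cK) \xrightarrow{\ell_p} \Chow^{\Delta}_p(\cT_U,\cK_U)\]
such that $\ell_p$ is surjective and $\ell_p \circ \iota_p = 0$.
\end{announcethm}

Klein uses a theorem of Stevenson \cite{Ste18} to decompose the $p$-dimensional layer of $\cK$ into a product over all points of dimension $p$. He then determines the compact objects of this product and matches its factors with those for $\cK_Z$ and $\cK_U$. We avoid all three steps. The points of dimension $p$ in $U$, together with all points of smaller dimension, form a specialization-closed set, and this forces the localization triangle for $Z$ to split on the layer. The mechanism is the one behind the Mayer--Vietoris triangles of \cite{Ric97,BF11} and the decomposition along disjoint supports in \cite{Bal07}.

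The same specialization-closed set settles the question left open in \cite[Remark 5.10]{Kle15}. To our knowledge the following result is new. The two theorems above do not depend on it.

\begin{announceprop}[\ref{propexact}]
We have $\im(\iota_p) = \ker(\ell_p)$ for all $p \in \mathbb{Z}$.
\end{announceprop}

\section{Preliminaries}

\subsection{Supports for an action}
\begin{conv}
As in \cite{Kle15}, $\cT$ is a compactly-rigidly generated tensor triangulated category with unit $\mathbb{I}$, and $\ast$ is an action of $\cT$ on a compactly generated triangulated category $\cK$ in the sense of \cite{Ste13}. The space $S := \Spc(\cT^c)$ is noetherian, and the action satisfies the local-to-global principle. We fix a \emph{dimension function} $\dim: S \to \mathbb{Z} \cup \{\pm\infty\}$. This means that $\dim(x) \leq \dim(y)$ for every proper specialization $x$ of $y$, with strict inequality if $\dim(y)$ is finite. Subsets of $S$ carry the restricted function.
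\end{conv}

A specialization-closed subset $V \subset S$ determines a triangle $\Gamma_V \mathbb{I} \to \mathbb{I} \to L_V \mathbb{I} \to \Sigma\Gamma_V \mathbb{I}$, in which $\Gamma_V \mathbb{I}$ belongs to the localizing subcategory generated by the compact objects supported in $V$. Acting with it on $a \in \cK$ gives a functorial triangle
\[\Gamma_V a \to a \to L_V a \to \Sigma \Gamma_V a~.\]
The functors $\Gamma_V$ and $L_V$ preserve coproducts. As $\otimes$ is symmetric, they commute with each other up to isomorphism when $V$ varies. For $x \in S$ one puts $\Gamma_x = \Gamma_{\overline{\{x\}}} L_{Y_x}$, where $Y_x = \{y : x \notin \overline{\{y\}}\}$, and $\supp(a) = \{x \in S : \Gamma_x a \neq 0\}$. We need three basic facts from \cite{Ste13}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $L_V$ is a Bousfield localization with acyclization $\Gamma_V$. Thus $\ker L_V = \im \Gamma_V$, $\ker \Gamma_V = \im L_V$ and $\Hom(\Gamma_V a, L_V b) = 0$. The subcategory $\im \Gamma_V$ is generated by objects of $\cK^c$ (Lemma 4.4 and Corollary 4.11).
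\item\label{S2} $\supp(\Gamma_V a) = \supp(a) \cap V$ and $\supp(L_V a) = \supp(a) \setminus V$ (Proposition 5.7).
\item\label{S3} If $U \subset S$ is open with complement $Z$, then $\Spc(\cT_U^c) = U$ and $\cT_U$ acts on $L_Z\cK$. The support of an object of $L_Z\cK$ for this action equals its support as an object of $\cK$ (Section 8).
\end{enumerate}

The \emph{local-to-global principle} says that $a$ and the family $(\Gamma_x a)_{x \in S}$ generate the same localizing $\cT$-submodule of $\cK$. We only use its immediate consequence
\begin{equation}\label{eqdetect}
\supp(a) = \emptyset \quad\Longrightarrow\quad a = 0~.
\end{equation}

\begin{rem}\label{remltg}
The principle is automatic for noetherian $S$. By \cite[\S 3]{BHS23}, the objects $\Gamma_x \mathbb{I}$ generate $\cT$ as a localizing ideal. The objects $t \in \cT$ for which $t \ast a$ lies in the localizing submodule generated by the $\Gamma_x a$ form a localizing ideal containing every $\Gamma_x \mathbb{I}$, so $\mathbb{I}$ is among them.
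\end{rem}

\subsection{Grothendieck groups and compact objects}
Let $\cC$ be an essentially small triangulated category. Every element of $\Kzero(\cC)$ is the class of an object. A full triangulated subcategory is \emph{dense} if each object of $\cC$ is a summand of one of its objects. We use the following standard results.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} For a thick subcategory $\cC' \subset \cC$, the sequence $\Kzero(\cC') \to \Kzero(\cC) \to \Kzero(\cC/\cC') \to 0$ is exact.
\item\label{K2} Let $\cM$ be compactly generated, and let $\cL \subset \cM$ be a localizing subcategory generated by objects of $\cM^c$. Then $\cL^c = \cL \cap \cM^c$, the quotient $\cM/\cL$ is compactly generated, and $\cM^c/\cL^c \to (\cM/\cL)^c$ is fully faithful with dense image \cite[Theorem 2.1]{Nee92}.
\item\label{K3} A triangulated category with a bounded t-structure is idempotent complete \cite{LC07}.
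\end{enumerate}

\section{Relative Chow groups and subsets of the spectrum}
\begin{notn}
For $E \subset S$, let $\cK(E) = \{a \in \cK : \supp(a) \subset E\}$, a localizing subcategory of $\cK$. For $p \in \mathbb{Z}$, let $E_{\leq p}$ and $E_{=p}$ be the sets of points of $E$ of dimension at most $p$ and exactly $p$. We abbreviate $\cK_{(p)} = \cK(S_{\leq p})$.
\end{notn}

\begin{dfn}[see {\cite[Definition 3.1]{Kle15}}]\label{dfnchow}
The \emph{relative cycle group} is
\[\Cyc^{\Delta}_p(\cT,\cK) = \Kzero\big((\cK_{(p)}/\cK_{(p-1)})^c\big)~.\]
The \emph{relative Chow group} $\Chow^{\Delta}_p(\cT,\cK)$ is its quotient by the image of $\ker\big(\Kzero(\cK_{(p)}^c) \to \Kzero(\cK_{(p+1)}^c)\big)$ under the map induced by the quotient functor.
\end{dfn}

All the categories in this definition can be realized as subcategories $\cK(E)$.

\begin{lma}\label{lmasubsets}
Let $V \subset S$ be specialization-closed and let $E \subset S$.
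\begin{enumerate}[label=(\roman*)]
\item We have $\cK(V) = \im \Gamma_V$ and $\cK(S \setminus V) = \im L_V$. In particular, $\Hom(a,b) = 0$ if $V$ contains $\supp(a)$ and is disjoint from $\supp(b)$.
\item $L_V$ induces an equivalence $\cK(E)/\cK(E \cap V) \simeq \cK(E \setminus V)$. The inclusion $\cK(E \cap V) \to \cK(E)$ and the functor $L_V : \cK(E) \to \cK(E \setminus V)$ preserve compact objects.
\end{enumerate}
\end{lma}
\begin{proof}
By \ref{S2} and (\ref{eqdetect}), we have $\ker L_V = \cK(V)$ and $\ker \Gamma_V = \cK(S \setminus V)$, so (i) follows from \ref{S1}. By \ref{S2}, both $\Gamma_V$ and $L_V$ preserve $\cK(E)$. Hence $L_V$ restricts to a Bousfield localization of $\cK(E)$ with kernel $\cK(E \cap V)$ and image $\cK(E \setminus V)$, which gives the equivalence. The right adjoints of the two functors in (ii) are $\Gamma_V$ and the inclusion. These preserve coproducts, so their left adjoints preserve compact objects.
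\end{proof}

If $E$ is a difference of two specialization-closed sets, then $\cK(E)$ is compactly generated by Lemma \ref{lmasubsets}, \ref{S1} and \ref{K2}. For such $E$ we put $G(E) = \Kzero(\cK(E)^c)$. If $E$ is open or closed, Lemma \ref{lmasubsets}(ii) lets us define
\[R_p(E) = \ker\big(G(E_{\leq p}) \to G(E_{\leq p+1})\big) \quad\text{and}\quad \rho_E : R_p(E) \to G(E_{=p})~,\]
where $\rho_E$ is induced by $L_{S_{\leq p-1}}$.

\begin{rem}\label{remdictionary}
Let $U \subset S$ be open with complement $Z$. Then $\cK_Z = \cK(Z)$, and $L_Z$ identifies $\cK_U$ with $\cK(U)$, compatibly with supports by \ref{S3}. Lemma \ref{lmasubsets}(ii) also gives $\cK(E_{\leq p})/\cK(E_{\leq p-1}) \simeq \cK(E_{=p})$. So the cycle groups of $(\cT,\cK_Z)$, $(\cT,\cK)$ and $(\cT_U,\cK_U)$ are the groups $G(E_{=p})$ for $E = Z$, $S$ and $U$ respectively, and their Chow groups are the groups $\coker(\rho_E)$.
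\end{rem}

\section{Complexes of injectives and singular varieties}
In this section $X$ is a noetherian separated scheme with an arbitrary dimension function. We take $\cT = \DX = \mathrm{D}(\mathrm{Qcoh}(X))$, so that $S = X$, and $\cK = \KInj$. By \cite[Proposition 2.3]{Kra05}, $\cK$ is compactly generated and injective resolution gives an equivalence $\DbX \simeq \cK^c$.

The action considered in \cite{Kle15} is $t \ast a = P \otimes a$, where $P$ is a K-flat complex of flat quasi-coherent sheaves representing $t$. This is a complex of injectives, and up to homotopy it does not depend on $P$ \cite[\S 5 and Lemma 8.2]{Mur07}. Its image in $\DX$ is $t \otimes^{\mathbf{L}} a$. The local-to-global principle holds by Remark \ref{remltg}.

Let $\cA_p$ be the category of coherent sheaves supported in $X_{\leq p}$, and let $\cD_p \subset \DbX$ consist of the complexes with cohomology in $\cA_p$.

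\begin{lma}\label{lmasupport}
The equivalence $\DbX \simeq \cK^c$ restricts to an equivalence $\cD_p \simeq \cK_{(p)}^c$.
\end{lma}
\begin{proof}
Put $V = X_{\leq p}$. By \ref{S1} and \ref{K2}, $\cK_{(p)}^c = \cK^c \cap \cK(V)$. Let $a \in \cK^c$, chosen bounded below, and let $Y$ be the support of its cohomology, a closed set. We must show that $a \in \cK(V)$ if and only if $Y \subset V$.

If $a \in \cK(V)$, then $a \cong \Gamma_V a$ is quasi-isomorphic to $\Gamma_V \cO_X \otimes^{\mathbf{L}} a$. The stalks of $\Gamma_V \cO_X$ outside $V$ are acyclic, so $Y \subset V$.

For the converse, let $j : X \setminus Y \to X$ be the inclusion. The object $L_Y \cO_X = \mathbf{R}j_* \cO_{X \setminus Y}$ is represented by the \v{C}ech complex $P$ of a finite affine open cover of $X \setminus Y$. Since $X$ is separated, $P$ is a bounded complex of flat quasi-coherent sheaves. Thus $L_Y a = P \otimes a$ is a bounded below complex of injectives. It represents $\mathbf{R}j_* j^* a = 0$, so it is contractible. Hence $\supp(a) \subset Y$.
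\end{proof}

\begin{lma}\label{lmaidem}
The category $\cD_p/\cD_{p-1}$ is idempotent complete.
\end{lma}
\begin{proof}
By \ref{K3}, it suffices to check that the standard bounded t-structure of $\cD_p$ descends to the quotient. The only axiom to verify is that every morphism from $a \in \cD_p^{\leq 0}$ to $b \in \cD_p^{\geq 1}$ in the quotient is zero. Write it as a fraction $a \leftarrow a' \to b$ whose left arrow has its cone in $\cD_{p-1}$. Then $\tau_{\geq 1} a' \in \cD_{p-1}$, so we may replace $a'$ by $\tau_{\leq 0} a'$. The right arrow is then zero.
\end{proof}

We now recall the classical groups. The dimension of an integral closed subscheme $Y \subset X$ will mean the value of $\dim$ at its generic point. Let $\Cyc_p^{\dim}(X)$ be the free abelian group on $X_{=p}$. A point of dimension $p$ in the support of $F \in \cA_p$ is a generic point of that support, so there is a homomorphism
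\[\cyc : \Kzero(\cA_p) \to \Cyc_p^{\dim}(X), \qquad \cyc(F) = \sum_{x \in X_{=p}} \length(F_x)\,[x]~.\]
Let $Y$ be integral of dimension $p+1$ and let $f \in k(Y)^{\times}$. For $x \in Y_{=p}$, the local domain $A = \cO_{Y,x}$ has Krull dimension one. Writing $f = u/v$ with $u,v \in A$, one sets $\ord_x(f) = \length(A/uA) - \length(A/vA)$ and $\divis(f) = \sum_{x \in Y_{=p}} \ord_x(f)[x]$. The quotient of $\Cyc_p^{\dim}(X)$ by all such divisors is $\Chow_p^{\dim}(X)$.

If $I$ and $fI$ are both nonzero coherent ideals of $\cO_Y$, then
\begin{equation}\label{eqdiv}
\divis(f) = \cyc(\cO_Y/fI) - \cyc(\cO_Y/I)~.
\end{equation}
Indeed, $\length(A/wJ) = \length(A/wA) + \length(A/J)$ for every nonzero element $w$ and nonzero ideal $J$ of $A$, and we apply this to both sides of $u\,I_x = v\,(fI_x)$.

Finally, every coherent sheaf on $X$ has a \emph{prime filtration}: a finite filtration each of whose factors is isomorphic to a nonzero coherent ideal $I \subset \cO_Y$ for some integral closed subscheme $Y$ \cite[Tag 01YF]{Stacks}.

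\begin{prop}\label{proprat}
\begin{enumerate}[label=(\roman*)]
\item The map $\cyc$ identifies the cokernel of $\Kzero(\cA_{p-1}) \to \Kzero(\cA_p)$ with $\Cyc_p^{\dim}(X)$.
\item It sends the kernel of $i : \Kzero(\cA_p) \to \Kzero(\cA_{p+1})$ onto the subgroup generated by the divisors.
\end{enumerate}
\end{prop}
\begin{proof}
(i) The map $\cyc$ vanishes on $\cA_{p-1}$. By prime filtrations and the relation $[I] = [\cO_Y] - [\cO_Y/I]$, the cokernel is generated by the classes $[\cO_Y]$ with $\dim(Y) = p$. These are sent to a basis.

(ii) Given $f \in k(Y)^{\times}$ with $\dim(Y) = p+1$, let $I = \cO_Y \cap f^{-1}\cO_Y$. Since $I \cong fI$, the class $[\cO_Y/fI] - [\cO_Y/I]$ lies in $\ker(i)$. Its cycle is $\divis(f)$ by (\ref{eqdiv}).

For the other inclusion, we construct a homomorphism $c : \Kzero(\cA_{p+1}) \to \Chow_p^{\dim}(X)$ such that $c \circ i$ is the class of $\cyc$. Call a sheaf \emph{elementary} if it lies in $\cA_p$, or if it is isomorphic to a nonzero coherent ideal $I \subset \cO_Y$ with $Y$ integral of dimension $p+1$. In these two cases put
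\[c(F) = \cyc(F) \quad\text{and}\quad c(I) = -\cyc(\cO_Y/I)\]
respectively. An isomorphism between two nonzero ideals of $\cO_Y$ is multiplication by a rational function. So by (\ref{eqdiv}), the value of $c$ in $\Chow_p^{\dim}(X)$ only depends on the isomorphism class of the sheaf.

If $F$ is elementary and $F' \subset F$ is coherent, then $F'$ and $F/F'$ are elementary and $c(F) = c(F') + c(F/F')$. This is clear if $F \in \cA_p$ or $F' = 0$. Otherwise $F' \subset F$ are nonzero ideals of some $\cO_Y$, and it follows from the exact sequence $0 \to F/F' \to \cO_Y/F' \to \cO_Y/F \to 0$ in $\cA_p$.

For arbitrary $F \in \cA_{p+1}$, choose a finite filtration with elementary factors, such as a prime filtration, and let $c(F)$ be the sum of the values of $c$ on the factors. By the previous paragraph, refining the filtration does not change the sum. By Schreier's theorem, any two finite filtrations have refinements with the same factors up to order and isomorphism. Hence $c(F)$ is well defined. Concatenating filtrations shows that $c$ is additive on short exact sequences.
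\end{proof}

\begin{thm}\label{thmagreement}
Let $X$ be a noetherian separated scheme with a dimension function. For every $p \in \mathbb{Z}$,
\[\Cyc^{\Delta}_p(\DX,\KInj) \cong \Cyc_p^{\dim}(X) \quad\text{and}\quad \Chow^{\Delta}_p(\DX,\KInj) \cong \Chow_p^{\dim}(X)~.\]
\end{thm}
\begin{proof}
By Lemma \ref{lmasupport} and \ref{K2}, $\cD_p/\cD_{p-1}$ is dense in $(\cK_{(p)}/\cK_{(p-1)})^c$. By Lemma \ref{lmaidem} the two are equivalent. So \ref{K1} identifies the cycle group with the cokernel of $\Kzero(\cD_{p-1}) \to \Kzero(\cD_p)$. Each $\cD_q$ has a bounded t-structure with heart $\cA_q$, so the Euler characteristic gives isomorphisms $\Kzero(\cD_q) \cong \Kzero(\cA_q)$ compatible with the inclusions. The two claims are now the two parts of Proposition \ref{proprat}.
\end{proof}

\begin{rem}
Let $X$ be of finite type over a field. For $\dim = -\codim$, the groups on the right are the codimension $-p$ groups $\Cyc^{-p}(X)$ and $\Chow^{-p}(X)$ of \cite{Qui73,Kle16}, and we obtain \cite[Theorem 4.8]{Kle15}. The index $-p$ is printed there as a subscript, but it has to be read as a codimension, as the case $X = \mathbb{A}^1$, $p = 0$ shows. For the Krull dimension we obtain the groups $\Cyc_p(X)$ and $\Chow_p(X)$ of \cite{Ful98}.
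\end{rem}

\section{Localization along an open subset}
We return to an arbitrary action and fix an open subset $U \subset S$ with complement $Z$. For $p \in \mathbb{Z}$ put
\[B_p = S_{\leq p-1} \cup U_{=p}~.\]
A proper specialization of a point of $S_{\leq p}$ lies in $S_{\leq p-1}$. Therefore $B_p$ is specialization-closed.

\begin{lma}\label{lmasplit}
We have $\cK(S_{=p}) = \cK(Z_{=p}) \times \cK(U_{=p})$, and $L_Z$ is the projection onto the second factor.
\end{lma}
\begin{proof}
The set $Z$ contains $Z_{=p}$ and misses $U_{=p}$, while $B_p$ contains $U_{=p}$ and misses $Z_{=p}$. By Lemma \ref{lmasubsets}(i), all morphisms between $\cK(Z_{=p})$ and $\cK(U_{=p})$ vanish, in both directions. For $a \in \cK(S_{=p})$ we have $\Gamma_Z a \in \cK(Z_{=p})$ and $L_Z a \in \cK(U_{=p})$ by \ref{S2}. So the last arrow of the triangle
\[\Gamma_Z a \to a \to L_Z a \to \Sigma\Gamma_Z a\]
is zero, and $a \cong \Gamma_Z a \oplus L_Z a$.
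\end{proof}

\begin{thm}\label{thmloc}
For each $p \in \mathbb{Z}$, the functors $\cK_Z \to \cK \to \cK_U$ give a split exact sequence
\[0 \to \Cyc^{\Delta}_p(\cT,\cK_Z) \xrightarrow{i_p} \Cyc^{\Delta}_p(\cT,\cK) \xrightarrow{l_p} \Cyc^{\Delta}_p(\cT_U,\cK_U) \to 0~.\]
The maps $i_p$ and $l_p$ descend to homomorphisms $\iota_p$ and $\ell_p$ of Chow groups. The map $\ell_p$ is surjective, and $\im(\iota_p) \subset \ker(\ell_p)$.
\end{thm}
\begin{proof}
The inclusion $\cK(Z) \to \cK$ and the functor $L_Z : \cK \to \cK(U)$ respect the filtration by dimension and commute with $L_{S_{\leq p-1}}$. By Lemma \ref{lmasubsets}(ii), they induce a commutative diagram
\begin{equation}\label{eqdiagram}
\begin{gathered}
\xymatrix{
 & R_p(Z) \ar[r] \ar[d]^{\rho_Z} & R_p(S) \ar[r] \ar[d]^{\rho_S} & R_p(U) \ar[d]^{\rho_U} & \\
0 \ar[r] & G(Z_{=p}) \ar[r]^{i_p} & G(S_{=p}) \ar[r]^{l_p} & G(U_{=p}) \ar[r] & 0
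}
\end{gathered}
\end{equation}
An object of a product of two categories is compact exactly when both of its components are. So the bottom row is split exact by Lemma \ref{lmasplit}. By Remark \ref{remdictionary}, this row is the sequence of cycle groups, and the Chow groups are the cokernels of the vertical maps. The remaining claims follow by passing to these cokernels.
\end{proof}

This completes the proofs of Klein's theorems. To obtain exactness in the middle for Chow groups, we lift rational equivalences from $U$. We use one further result, due to Thomason \cite[\S 2]{Tho97}: if $\cC' \subset \cC$ is dense, then $\Kzero(\cC') \to \Kzero(\cC)$ is injective, and an object of $\cC$ is isomorphic to an object of $\cC'$ if and only if its class lies in the image. Lifting objects of class zero in this way is a familiar device, and \cite[\S 3]{BK17} also applies Thomason's theorem to relative Chow groups. What makes it work here is the choice of $B_{p+1}$ in place of $S_{\leq p+1}$, which keeps the lift in dimension at most $p$.

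\begin{prop}\label{propexact}
For each $p \in \mathbb{Z}$, the sequence
\[\Chow^{\Delta}_p(\cT,\cK_Z) \xrightarrow{\iota_p} \Chow^{\Delta}_p(\cT,\cK) \xrightarrow{\ell_p} \Chow^{\Delta}_p(\cT_U,\cK_U) \to 0\]
is exact.
\end{prop}
\begin{proof}
We first show that $R_p(S) \to R_p(U)$ is surjective. Let $B = B_{p+1}$, so that $B \cap Z = Z_{\leq p}$ and $B \setminus Z = U_{\leq p+1}$. By Lemma \ref{lmasubsets}, \ref{S1} and \ref{K2}, the functor $L_Z$ identifies
\[\cC' = \cK(B)^c/\cK(Z_{\leq p})^c\]
with a dense subcategory of $\cK(U_{\leq p+1})^c$.

Represent an element of $R_p(U)$ by an object $a \in \cK(U_{\leq p})^c$. Its class in $G(U_{\leq p+1})$ is zero. By Thomason's theorem, $a \cong L_Z b$ for some $b \in \cK(B)^c$ with $[b] = 0$ in $\Kzero(\cC')$. By \ref{K1}, we have $[b] = [d]$ in $G(B)$ for some $d \in \cK(Z_{\leq p})^c$. Replacing $b$ by $b \oplus \Sigma d$, we may assume that $[b] = 0$ in $G(B)$, and hence in $G(S_{\leq p+1})$. By \ref{S2},
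\[\supp(b) \subset \supp(a) \cup (B \cap Z) \subset S_{\leq p}~.\]
Thus $b$ defines an element of $R_p(S)$, and this element maps to $[a]$.

Now let $z \in G(S_{=p})$ represent a class in $\ker(\ell_p)$, so that $l_p(z) = \rho_U(\alpha)$ for some $\alpha \in R_p(U)$. Lift $\alpha$ to $\beta \in R_p(S)$. By (\ref{eqdiagram}), $z - \rho_S(\beta)$ lies in $\ker(l_p) = \im(i_p)$. Hence the class of $z$ lies in $\im(\iota_p)$. The rest is Theorem \ref{thmloc}.
\end{proof}

As a consequence, the idempotent completeness hypothesis of \cite[Proposition 5.12]{Kle15} can be dropped.

\begin{cor}
If $Z$ has no point of dimension $p$, for instance if $p > \dim(Z)$, then $\ell_p$ is an isomorphism.
\end{cor}
\begin{proof}
In this case $G(Z_{=p}) = 0$ by (\ref{eqdetect}), so the first term in Proposition \ref{propexact} vanishes.
\end{proof}

\begin{thebibliography}{BHS23}
\small
\bibitem[Bal07]{Bal07} P. Balmer, \emph{Supports and filtrations in algebraic geometry and modular representation theory}, Amer. J. Math. 129 (2007), 1227--1250.
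\bibitem[Bal13]{Bal13} P. Balmer, \emph{Tensor triangular Chow groups}, J. Geom. Phys. 72 (2013), 3--6.
\bibitem[BF11]{BF11} P. Balmer and G. Favi, \emph{Generalized tensor idempotents and the telescope conjecture}, Proc. Lond. Math. Soc. (3) 102 (2011), 1161--1185.
\bibitem[BHS23]{BHS23} T. Barthel, D. Heard and B. Sanders, \emph{Stratification in tensor triangular geometry with applications to spectral Mackey functors}, Camb. J. Math. 11 (2023); arXiv:2106.15540.
\bibitem[BK17]{BK17} P. Belmans and S. Klein, \emph{Relative tensor triangular Chow groups for coherent algebras}, J. Algebra 487 (2017); arXiv:1607.03423.
\bibitem[Cha99]{Cha99} C.-Y. J. Chan, \emph{Filtrations of modules, the Chow group, and the Grothendieck group}, J. Algebra 219 (1999), 330--344.
\bibitem[Eag68]{Eag68} J. A. Eagon, \emph{The Grothendieck group of finitely generated modules}, Proc. Amer. Math. Soc. 19 (1968), 1341--1345.
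\bibitem[Ful98]{Ful98} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.
\bibitem[Kle15]{Kle15} S. Klein, \emph{Relative tensor triangular Chow groups, singular varieties and localization}, arXiv:1510.00211 (2015).
\bibitem[Kle16]{Kle16} S. Klein, \emph{Chow groups of tensor triangulated categories}, J. Pure Appl. Algebra 220 (2016); arXiv:1301.0707.
\bibitem[Kra05]{Kra05} H. Krause, \emph{The stable derived category of a noetherian scheme}, Compos. Math. 141 (2005), 1128--1162.
\bibitem[LC07]{LC07} J. Le and X.-W. Chen, \emph{Karoubianness of a triangulated category}, J. Algebra 310 (2007), 452--457.
\bibitem[Mur07]{Mur07} D. Murfet, \emph{The mock homotopy category of projectives and Grothendieck duality}, Ph.D. thesis, Australian National University, 2007.
\bibitem[Nee92]{Nee92} A. Neeman, \emph{The connection between the K-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. (4) 25 (1992), 547--566.
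\bibitem[Qui73]{Qui73} D. Quillen, \emph{Higher algebraic K-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.
\bibitem[Ric97]{Ric97} J. Rickard, \emph{Idempotent modules in the stable category}, J. London Math. Soc. (2) 56 (1997), 149--170.
\bibitem[Sta]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, \texttt{https://stacks.math.columbia.edu}.
\bibitem[Ste13]{Ste13} G. Stevenson, \emph{Support theory via actions of tensor triangulated categories}, J. Reine Angew. Math. 681 (2013), 219--254.
\bibitem[Ste18]{Ste18} G. Stevenson, \emph{Filtrations via tensor actions}, Int. Math. Res. Not. IMRN (2018).
\bibitem[Tho97]{Tho97} R. W. Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997), 1--27.
\end{thebibliography}

\end{document}
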